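# On well-posedness of forward–backward SDEs: the limits of a unified approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the well-posedness of coupled forward–backward stochastic differential equations (FBSDEs) can be characterized by a condition on the coefficients, and prove that it cannot. Already among scalar equations with smooth, bounded, deterministic coefficients and zero generator, the solvable ones form a complete analytic set and the uniquely solvable ones form a complete coanalytic set. Hence no condition asserting the existence of an auxiliary object, such as a bridge, a solution of a dominating ODE or a regular decoupling field, is necessary and sufficient for well-posedness. Neither is any countable combination of such conditions. In dimension two the same holds when well-posedness is required from every initial time and position, with continuous dependence on the position. Moreover, no numerical scheme converges for all uniquely solvable planar equations. In dimension three, solvability from every initial point is $\mathbf\Pi^1_2$-complete.

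## 1. Introduction

A Lipschitz SDE has exactly one solution, and so does a Lipschitz backward SDE. This is no longer true when the two are coupled:

$$
\begin{cases}
X_t=x+\int_0^t b(s,X_s,Y_s,Z_s)\,ds+\int_0^t\sigma(s,X_s,Y_s,Z_s)\,dB_s,\\[2pt]
Y_t=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s .
\end{cases}\tag{1.1}
$$

The basic problem of the theory is to decide when (1.1) is *well-posed*, that is, has exactly one adapted solution.

Three classical methods give sufficient conditions. Contraction arguments apply when the horizon or the coupling is small [2, 18]. The Four Step Scheme applies to nondegenerate Markovian equations [15, 8]. Continuation applies under monotonicity or, more generally, in the presence of a bridge [12, 19, 22]. Ma, Wu, Zhang and Zhang [16] set out to unify these methods through regular decoupling fields, the characteristic BSDE and its dominating ODEs. They obtained broad sufficient conditions for scalar equations, some of which are also necessary in the linear case with constant coefficients. Their approach was carried to higher dimensions in [10] and, for diagonal generators, in [13].

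The question behind this line of work is whether some method accounts for *all* well-posed equations. We show that none does. The obstruction is already present in the scalar equation

$$
X_t=\int_0^t b(s,Y_s)\,ds,\qquad Y_t=\mathbb E[g(X_T)\mid\mathcal F_t],\tag{1.2}
$$

with $b$ and $g$ smooth, bounded and deterministic.

All the sufficient conditions above have the same logical form. They ask for an auxiliary object that satisfies countably many explicit relations with the coefficients. The equations meeting a condition of this form make up an *analytic* set, that is, a projection of a Borel set. We prove the following for equations with smooth bounded coefficients.

1. In dimension one, solvability is complete analytic and well-posedness is complete coanalytic. In particular, well-posedness is not analytic. The obstruction persists for weak solutions, and for uniformly elliptic equations with a random terminal function.
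2. In dimension two, well-posedness from every $(t,x)$ is complete coanalytic, with or without continuous dependence on $x$.
3. In dimension two, no Borel map assigns its solution to every equation that is well-posed from every $(t,x)$. Thus no numerical scheme converges on all these equations.
4. In dimension three, solvability from every $(t,x)$ is $\mathbf\Pi^1_2$-complete. For a single equation, the set of $x$ from which it is solvable can fail to be Borel.

Our plan is to attach an FBSDE to each countable tree, so that solutions detect infinite branches. We first show that an SDE with a singular coefficient can be turned into a smooth FBSDE, the singularity being absorbed by the decoupling field. In the scalar case we then confine the martingale $Y$ to a closed subset of space-time which it can cross only along a branch. In the planar case we build a Tsirelson-type recursion whose strong solutions are exactly the branches.

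Several ingredients are borrowed. Reading non-Borelness as the impossibility of a characterization follows anti-classification theory, in particular [9]. For ODEs, Andretta and Marcone [1] showed that uniqueness for scalar Cauchy problems with continuous data is Borel, while Bournez and Gozzi [5] found transfinite complexity for discontinuous data. The verification argument in Section 3 is that of [15], and identity (4.3) is the duality identity of [12]. The sign recursion in Section 5 comes from Tsirelson [20] and Yor [23]; see also [21]. Other equations without strong solutions appear in [4, 6]. To our knowledge, the descriptive complexity of FBSDEs has not been determined before.

Section 2 defines the classes of equations and the notion of a criterion. Section 3 constructs the decoupling field. Sections 4 and 5 contain the scalar and planar constructions. Section 6 assembles the main theorem, and Section 7 treats the solution map. Two technical proofs are in the Appendix.

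## 2. Well-posedness and criteria

Throughout, $B$ is a one-dimensional Brownian motion and $\mathbb F=(\mathcal F_t)$ is its augmented filtration. We write $C_b^\infty$ for the smooth functions that are bounded together with each of their derivatives. Let $\mathcal D_n$ be the set of triples $\mathsf d=(b,\sigma,g)$ with $b,\sigma\in C_b^\infty([0,T]\times\mathbb R^n;\mathbb R^n)$ and $g\in C_b^\infty(\mathbb R^n;\mathbb R^n)$. We consider

$$
X_s=x+\int_t^s b(r,Y_r)\,dr+\int_t^s\sigma(r,Y_r)\,dB_r,\qquad
Y_s=g(X_T)-\int_s^T Z_r\,dB_r .\tag{2.1}
$$

By Brownian scaling the value of $T>0$ is immaterial, and we choose it as convenient.

A *solution from $(t,x)$* is a pair $(X,Y)$ of continuous $\mathbb F$-adapted processes on $[t,T]$ such that the forward equation holds and $Y$ is a martingale with $Y_T=g(X_T)$. By martingale representation, this is the usual square-integrable solution. It is determined by $Y_T$, and convergence of solutions will mean convergence of $Y_T$ in $L^2$.

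A *generalized solution* is defined in the same way on any filtered probability space, satisfying the usual conditions, on which $B$ is a Brownian motion. This includes the weak solutions of [3, 17].

**Definition 2.1.** We use the following subsets of $\mathcal D_n$.

- $\mathcal S_n$ consists of the equations having a solution from $(0,0)$, and $\mathcal W_n$ of those having exactly one.
- $\mathcal S_n^*$ consists of the equations having a solution from every $(t,x)$, and $\mathcal W_n^*$ of those having exactly one from every $(t,x)$.
- $\mathcal H_n$ consists of the equations in $\mathcal W_n^*$ whose solution is continuous in $x$ for each $t$.

We regard $\mathcal D_n$ as a Borel subset of the Polish space of continuous triples with locally uniform convergence. The maps into $\mathcal D_n$ constructed below are continuous even for uniform convergence of every derivative.

**Definition 2.2.** An *existential condition* is a set of the form
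$$\{\mathsf d:\ (\mathsf d,p)\in C\text{ for some }p\in P\},$$
where $P$ is a Polish space and $C\subset\mathcal D_n\times P$ is Borel. A *universal condition* is defined with "for all" in place of "for some".

These are exactly the analytic and the coanalytic sets. Each class contains the Borel sets and is closed under countable unions and intersections. A set is $\mathbf\Pi^1_2$ if it is obtained from an analytic set by a universal quantifier over a Polish space. A member of one of these classes is *complete* if every subset of $\{0,1\}^{\mathbb N}$ in the class is its preimage under a continuous map. A complete analytic set is not coanalytic, and vice versa.

Let $\mathbb N=\{1,2,\dots\}$. A *node* is a finite sequence $\nu$ in $\mathbb N$. Its length is $|\nu|$, and $\nu j$ is its extension by $j$. A *tree* is a set $\Lambda$ of nodes that contains $\emptyset$ and is closed under initial segments. Trees form a compact metrizable space $\mathrm{Tr}$ under pointwise convergence of indicator functions. We write $[\Lambda]$ for the set of infinite branches, and call $\Lambda$ *well-founded* if $[\Lambda]=\emptyset$. We use the following facts from Kechris [14].

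- **(D1)** Every analytic $A\subset\{0,1\}^{\mathbb N}$ equals $\{z:[\Lambda(z)]\ne\emptyset\}$ for some continuous map $z\mapsto\Lambda(z)$ (27.1). If $A$ is Borel, each $\Lambda(z)$ can be taken to have at most one branch (by 13.7).
- **(D2)** For a Borel relation $C$ between standard Borel spaces, the set of points related to exactly one point is coanalytic (18.11).
- **(D3)** The Borel subsets of $\{0,1\}^{\mathbb N}$ do not all lie in one level of the Borel hierarchy (22.4).
- **(D4)** On an analytic set of well-founded trees, the rank is bounded by a countable ordinal (31.2).

The upper bounds are routine and are proved in the Appendix.

**Lemma 2.3.** *The set of $(\mathsf d,t,x,\xi)$ such that $\xi\in L^2(\mathcal F_T;\mathbb R^n)$ is the terminal value $Y_T$ of a solution from $(t,x)$ is Borel. Consequently $\mathcal S_n$ is analytic, the sets $\mathcal W_n,\mathcal W_n^*,\mathcal H_n$ are coanalytic, and $\mathcal S_n^*$ is $\mathbf\Pi^1_2$.*

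## 3. The decoupling field

We prescribe a decoupling field and derive the coefficients from it. Fix $t_0<T$ and put $Q=(-2,2)^n$. A *frame* is a pair $(a,\psi)$ such that:

- $a\in C^\infty[t_0,T]$, $a(t_0)=0$, and $a>0$ on $(t_0,T]$;
- $\psi\in C^\infty(-2,2)$ is odd and nondecreasing, and $\psi(y)=1/(2-y)$ for $y$ near $2$.

Define $\Psi_i(t,y)=a(t)y_i+\psi(y_i)$. For $t>t_0$, the map $\Psi(t,\cdot):Q\to\mathbb R^n$ is a diffeomorphism. Its inverse $u(t,\cdot)$ has the form $u_i(t,x)=\upsilon(t,x_i)$.

We have $u\in C_b^\infty([t_1,T]\times\mathbb R^n)$ for every $t_1>t_0$. On compact sets this is clear. For large $x$, the number $y=\upsilon(t,x)$ solves $2-y=\lambda/(1-a(t)y\lambda)$ with $\lambda=1/x$. By the implicit function theorem it is a smooth function of $(t,\lambda)$ up to $\lambda=0$. Negative $x$ is symmetric.

Fix $\pi\in C_b^\infty(\mathbb R)$ with $\pi(y)=y$ on $[-2,2]$. Let $\Sigma:(t_0,T]\times\mathbb R^n\to\mathbb R^n$ be smooth and vanish for $y\notin[-1,1]^n$. Set

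$$
b_i=a'(t)\pi(y_i)+\tfrac12\psi''(y_i)\Sigma_i^2,\qquad
\sigma_i=\big(a(t)+\psi'(y_i)\big)\Sigma_i,\qquad g=u(T,\cdot),\tag{3.1}
$$

where the terms containing $\Sigma$ are zero outside $[-1,1]^n$.

**Lemma 3.1.** *Assume that $b$ and $\sigma$ extend to $C_b^\infty$ functions on $[t_0,T]\times\mathbb R^n$. Let $t_0\le t<T$, and let $(X,Y)$ be continuous and adapted on $[t,T]$, in any filtration for which $B$ is a Brownian motion. The following are equivalent.*

(i) *$dX=b(s,Y)\,ds+\sigma(s,Y)\,dB$, and $Y$ is a martingale with $Y_T=g(X_T)$.*

(ii) *$Y$ takes values in $Q$, $X_s=\Psi(s,Y_s)$ on $[t,T]$, and $dY=\Sigma(s,Y)\,dB$ on $[t_1,T]$ for every $t_1>t$.*

*Proof.* Assume (ii). Then $Y$ is a bounded martingale on each $[t_1,T]$, and Itô's formula gives the forward equation there. Letting $t_1\downarrow t$ yields (i).

Assume (i). The martingales $2\pm Y^i$ have strictly positive terminal values, so they never vanish. Hence $Y$ stays in $Q$. Differentiating $u(s,\Psi(s,y))=y$ gives

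$$
\upsilon_t+\upsilon_x\,b_i(s,u)+\tfrac12\upsilon_{xx}\,\sigma_i(s,u)^2=0,\qquad \upsilon_x\,\sigma_i(s,u)=\Sigma_i(s,u).
$$

Put $R_s=Y_s-u(s,X_s)$ on $[t_1,T]$. By the first identity, the drift of $u(s,X_s)$ is bounded by $C|R_s|$. Since $R_T=0$, we get $\mathbb E|R_s|\le C\int_s^T\mathbb E|R_r|\,dr$, so $R=0$. The second identity then gives $dY=\Sigma(s,Y)\,dB$. The relation $X_s=\Psi(s,Y_s)$ extends to $s=t$ by continuity. ∎

If $a$ and $\psi$ are flat enough where $\Sigma$ is singular, the coefficients (3.1) are smooth. Both constructions below use this.

## 4. The scalar case

**Theorem 4.1.** *There are continuous maps $\Lambda\mapsto\mathsf d^0_\Lambda=(b_\Lambda,0,g)$ and $\Lambda\mapsto\mathsf d^1_\Lambda=(b_\Lambda,\sigma,g)$ from $\mathrm{Tr}$ to $\mathcal D_1$, with $\sigma\ge0$ and $g$ independent of $\Lambda$, such that the following hold from $(0,0)$.*

(i) *$\mathsf d^0_\Lambda$ always has the solution $X=Y=0$.*

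(ii) *If $\Lambda$ is well-founded, then $\mathsf d^0_\Lambda$ has no other generalized solution, and $\mathsf d^1_\Lambda$ has no generalized solution.*

(iii) *If $\Lambda$ has an infinite branch, then both equations have a nonzero solution.*

We take $T=2$. The tree is encoded on $[0,1]$, and Lemma 3.1 is used on $[1,2]$.

### 4.1. A constrained martingale problem

Define levels and widths by $y_\emptyset=3/4$, $\delta_\emptyset=1/4$ and

$$
y_{\nu j}=y_\nu+\big(\tfrac12+2^{-j-1}\big)\delta_\nu,\qquad \delta_{\nu j}=2^{-j-4}\delta_\nu,\qquad z_\nu=y_\nu-\delta_\nu .
$$

Thus $y_{\nu j}$ decreases in $j$. Put $U_\emptyset=\mathbb R$, and $U_\nu=(y_\nu-2\delta_\nu,y_\nu+2\delta_\nu)$ for $\nu\ne\emptyset$. Then

$$
\text{the }U_{\nu j},\ j\ge1,\text{ are pairwise disjoint subsets of }\big(y_\nu+\tfrac12\delta_\nu,\ y_\nu+\delta_\nu\big).\tag{4.1}
$$

In particular, the intervals $U_\nu$ of distinct nodes of equal length are disjoint.

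Let $\tau_k=1-2^{-k}$ for $k\ge0$. In $(\tau_k,\tau_{k+1})$ choose disjoint nondegenerate closed intervals $W_{k,1}<W_{k,2}<\cdots$ converging to $\tau_{k+1}$. We call them *windows*. For $|\nu|=k$ and $t\in(\tau_k,\tau_{k+1})$, put

$$
K_\nu(t)=
\begin{cases}
\{y_\nu\}, & t\text{ before }W_{k,1},\\
[z_\nu,y_{\nu j}]\cup\{y_{\nu1},\dots,y_{\nu j}\}, & t\in W_{k,j},\\
\{z_\nu,y_\nu,y_{\nu1},\dots,y_{\nu j}\}, & t\text{ between }W_{k,j}\text{ and }W_{k,j+1}.
\end{cases}
$$

The graph of $K_\nu$ is relatively closed in $(\tau_k,\tau_{k+1})\times\mathbb R$. Let $O_\Lambda\subset(0,1)\times\mathbb R$ be the union of the following open sets, where $\nu$ ranges over all nodes and $k=|\nu|$:

- **(O1)** $(0,1)\times(-\frac14,\frac14)$;
- **(O2)** $\{(t,y):\tau_k<t<\tau_{k+1},\ y\in U_\nu\setminus K_\nu(t)\}$;
- **(O3)** $(\tau_{k+1},1)\times(y_\nu-\frac14\delta_\nu,\ y_\nu+\frac14\delta_\nu)$;
- **(O4)** $(\tau_k,\tau_{k+1})\times U_\nu$, if $\nu\notin\Lambda$.

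A martingale waiting at level $y_\nu$ may use any window to leave that level, but (O3) forces it to use one of them.

**Lemma 4.2.** (i) *Let $Y$ be a continuous martingale on $[0,1]$, in any filtration. Suppose that almost every path either vanishes identically or has its graph disjoint from $O_\Lambda$. If $Y$ is not the zero process, then $[\Lambda]\ne\emptyset$.*

(ii) *If $[\Lambda]\ne\emptyset$, there is a continuous $\mathbb F$-martingale on $[0,1]$, with values in $[\frac12,1]$, whose graph avoids $O_\Lambda$.*

*Proof.* (i) Call a node $\nu$ *charged* if $\mathbb P(Y_{\tau_{|\nu|}}=y_\nu)>0$. By (O2) for $\emptyset$, every nonzero path starts at $y_\emptyset$. So $\emptyset$ is charged. It suffices to show that every charged node belongs to $\Lambda$ and has a charged child.

Let $\nu$ be charged, $k=|\nu|$, and $E=\{Y_{\tau_k}=y_\nu\}$. The sets $K_\nu(t)$ lie in a fixed compact subinterval of $U_\nu$. By continuity and (O2), on $E$ we therefore have $Y_t\in K_\nu(t)$ for all $t\in(\tau_k,\tau_{k+1})$. By (O4), $\nu\in\Lambda$.

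Pick a time $s_j$ between $W_{k,j}$ and $W_{k,j+1}$. Suppose $Y_{s_j}=y_{\nu i}$ for some $i\le j$. At all later times before $\tau_{k+1}$, the rest of $K_\nu(t)$ is at distance at least $y_{\nu i}-y_{\nu(i+1)}$ from $y_{\nu i}$. Hence $Y_{\tau_{k+1}}=y_{\nu i}$.

On the remainder of $E$ we have $Y_{s_j}\in\{z_\nu,y_\nu\}$ for all $j$, and so $Y_{\tau_{k+1}}\in\{z_\nu,y_\nu\}$. The value $y_\nu$ is excluded by (O3) and continuity. Thus

$$
Y_{\tau_{k+1}}\in\{z_\nu,y_{\nu1},y_{\nu2},\dots\}\quad\text{on }E .
$$

Since $\mathbb E[Y_{\tau_{k+1}}\mid E]=y_\nu>z_\nu$, some child $\nu j$ is charged.

(ii) Let $(j_1,j_2,\dots)$ be a branch and put $\nu_k=(j_1,\dots,j_k)$. Choose an event $\Gamma_k$, determined by the increment of $B$ over $W_{k,j_{k+1}}$, with probability $\delta_{\nu_k}/(y_{\nu_{k+1}}-z_{\nu_k})$. On $[\tau_k,\tau_{k+1}]$ define

$$
Y_t=z_{\nu_k}+(y_{\nu_{k+1}}-z_{\nu_k})\,\mathbb P(\Gamma_k\mid\mathcal F_t)\quad\text{on }\Gamma_0\cap\dots\cap\Gamma_{k-1},
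$$

and keep $Y$ constant off this event. This is a continuous martingale with values in $[\frac12,1]$, so it extends continuously to $t=1$.

Off $\Gamma_0\cap\dots\cap\Gamma_{k-1}$, the path rests from time $\tau_k$ on at some $z_{\nu_l}$ with $l<k$. By (4.1), this level lies in no $U_\nu$ with $|\nu|=k$. On that event, the path stays in $U_{\nu_k}$ from $\tau_k$ on and lies in $K_{\nu_k}(t)$ during $(\tau_k,\tau_{k+1})$. Afterwards it is either at $z_{\nu_k}$ or in $U_{\nu_{k+1}}$. Since $\nu_k\in\Lambda$, it avoids (O1)–(O4). ∎

### 4.2. Proof of Theorem 4.1

Every open subset of $\mathbb R^2$ is the positivity set of a nonnegative $C_b^\infty$ function. Let $\rho_0$ be such a function for the union of (O1)–(O3). Let $\rho_\nu$ be one for $(\tau_{|\nu|},\tau_{|\nu|+1})\times U_\nu$, scaled so that $\sum_\nu\|\rho_\nu\|_{C^j}<\infty$ for every $j$. Then

$$
\rho_\Lambda=\rho_0+\sum_{\nu\notin\Lambda}\rho_\nu
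$$

is positive exactly on $O_\Lambda$ and depends continuously on $\Lambda$.

Take $t_0=1$ and a frame with $a(t)=e^{-1/(t-1)}$ and $\psi=0$ on $[-1,1]$. Put $a=0$ on $[0,1]$. Let $\chi_0\ge0$ be smooth and positive exactly on $(-\frac14,\frac14)$. Define

$$
b_\Lambda=\big(a'(t)-\rho_\Lambda(t,y)\big)\pi(y),\qquad \sigma=\frac{a(t)}{t-1}\,\chi_0(y),\qquad g=u(2,\cdot).\tag{4.2}
$$

These functions are in $C_b^\infty$. On $[1,2]$, the equation $\mathsf d^\kappa_\Lambda$ is (3.1) with $\Sigma=\kappa\chi_0(y)/(t-1)$. Assertion (i) is clear.

Let $(X,Y)$ be a generalized solution of $\mathsf d^\kappa_\Lambda$. Then $|Y|\le2$, and Lemma 3.1 gives $X_1=\psi(Y_1)$. On $[0,1]$ we have $dX=-\rho_\Lambda(t,Y)Y\,dt$. Since $Y$ is a martingale,

$$
0\le\mathbb E[\psi(Y_1)Y_1]=\mathbb E[X_1Y_1]=-\mathbb E\int_0^1\rho_\Lambda(t,Y_t)\,Y_t^2\,dt .\tag{4.3}
$$

By continuity, almost surely, for each $t$ either $Y_t=0$ or $(t,Y_t)\notin O_\Lambda$. Because of (O1), a continuous path cannot pass from one alternative to the other. So Lemma 4.2(i) applies.

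Suppose $\Lambda$ is well-founded. Then $Y=0$ on $[0,1]$. If $\kappa=0$, Lemma 3.1 shows that $Y$ is constant on $[1,2]$, so $X=Y=0$. If $\kappa=1$, it gives

$$
\langle Y\rangle_2-\langle Y\rangle_1=\int_1^2\frac{\chi_0(Y_t)^2}{(t-1)^2}\,dt=\infty,
$$

because $\chi_0(Y_1)>0$. This is impossible, which proves (ii).

For (iii), take the martingale of Lemma 4.2(ii), keep it constant on $[1,2]$, and put $X_t=a(t)Y_t$. The functions $\rho_\Lambda$, $\chi_0$ and $\psi$ vanish along $Y$, so $(X,Y)$ solves both equations. ∎

**Remark 4.3.** Replacing $X$ by $X+B$ turns $\mathsf d^\kappa_\Lambda$ into an equation with diffusion coefficient $1+\kappa\sigma\ge1$ and terminal function $g(x-B_T)$. So Theorem 4.1 also applies to uniformly elliptic equations satisfying the standing assumptions of [16]. With a deterministic $C_b^\infty$ terminal function, every such equation is well-posed [8].

## 5. The planar case

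We now control the equation from all initial points at once.

**Theorem 5.1.** *There is a continuous map $\Lambda\mapsto\mathsf d_\Lambda$ from $\mathrm{Tr}$ to $\mathcal D_2$ with the following properties.*

(i) *From each $(t,x)\ne(0,0)$ there is exactly one solution, and it is continuous in $x$ at these points.*

(ii) *The solutions from $(0,0)$ are in bijection with $[\Lambda]$.*

(iii) *If $(1,1,\dots)\in[\Lambda]$, the corresponding solution is the limit of the solutions from $(0,x)$ as $x\to0$.*

*Moreover, all these solutions satisfy $Y_s=u(s,X_s)$ for one continuous function $u$, independent of $\Lambda$, which is $C_b^\infty$ on $[\varepsilon,T]\times\mathbb R^2$ for every $\varepsilon>0$.*

We take $T=1$ and $t_0=0$.

### 5.1. The coefficients

*The noise.* Let $t_k=2^{1-k}$ and $I_k=[t_{k+1},t_k]$ for $k\ge1$. Thus $k$ decreases as time increases. Fix $h\in C_c^\infty(1,2)$ with $\int h^2=1$, and put

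$$
h_k(t)=2^{k/2}h(2^kt),\qquad M^k_t=\int_0^th_k\,dB,\qquad G_k=M^k_1,\qquad \varepsilon_k=\operatorname{sign}G_k .
$$

The $G_k$ are independent standard Gaussian variables. Let $v_k=(1,0)$ for odd $k$ and $v_k=(0,1)$ for even $k$.

*The recursion.* Code a nonempty node $(j_1,\dots,j_l)$ by the binary word $0^{j_1-1}1\cdots0^{j_l-1}1$. Let $R$ be the set of codes of the nonempty nodes of $\Lambda$. This identifies $[\Lambda]$ with

$$
\{\alpha\in\{0,1\}^{\mathbb N}:\ \alpha|k\in R\text{ for infinitely many }k\},
$$

where $\alpha|k$ is the initial word of length $k$. Put $E_k=\{0,1\}^k\times\{\pm1\}$, and define $F_k:E_{k+1}\times\{\pm1\}\to E_k$ by

$$
F_k\big((w,c),\varepsilon\big)=
\begin{cases}(w|k,\,1),&w\in R,\\ (w|k,\,c\varepsilon),&w\notin R.\end{cases}
$$

We shall make the SDE follow the recursion

$$
S_k=F_k(S_{k+1},\varepsilon_{k+1}).\tag{5.1}
$$

During $I_k$ it reads $(S_{k+1},\varepsilon_{k+1})$ from one coordinate, and writes $S_k$ into the size of the noise driving the other coordinate.

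*Amplitudes.* List the elements of $E_1,E_2,\dots$ in this order, with $q_k^*=(1^k,1)$ first within $E_k$. Give $q_1^*$ the amplitude $1/64$. Give each later element $q\in E_k$ an amplitude $m_k(q)$ equal to $8^{-k-1}$ times that of its predecessor in the list. Let $\overline m_k=m_k(q_k^*)$ and $\underline m_k$ be the largest and smallest amplitudes in $E_k$. Put $r_k=2^k\overline m_k$, so that $r_k\le\frac12$ and $r_k\downarrow0$.

*Decoding.* For $q\in E_k$ let

$$
N_k(q)=\{\zeta\in\mathbb R:\ 2^{-k-1}m_k(q)\le|\zeta|\le2^{k+1}m_k(q)\},
$$

with the upper bound omitted for $q=q_k^*$. For fixed $k$, these closed sets are disjoint. Choose a step function $D_k:\mathbb R\to E_k\times\{\pm1\}$ with $D_k(\zeta)=(q,\operatorname{sign}\zeta)$ on $N_k(q)$, whose finitely many jumps lie outside these sets. Let $V_k$ be an open neighbourhood of the jumps, disjoint from all $N_k(q)$, with Lebesgue measure at most $2^{-k}\underline m_k$.

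Mollify $m_k\circ F_k\circ D_{k+1}$ with a kernel, independent of $\Lambda$, so narrow that the function is unchanged off $V_{k+1}$. This gives $\varphi_k\in C_b^\infty(\mathbb R)$ with values in $[\underline m_k,\overline m_k]$.

*The SDE.* Let $\chi:\mathbb R^2\to[0,1]$ be smooth, equal to $1$ for $|y|\le\frac12$ and to $0$ for $|y|\ge1$. Put $\Sigma=\Sigma^\infty+\sum_k\Sigma^k_\Lambda$, where

$$
\Sigma^\infty=\chi(y)\sum_k\overline m_kh_k(t)\,v_k,\qquad
\Sigma^k_\Lambda=h_k(t)\,\chi(y/r_k)\big(\varphi_k(y\cdot v_{k+1})-\overline m_k\big)v_k .\tag{5.2}
$$

On $I_k$, the vector $\Sigma$ is $h_kv_k$ times a factor in $[0,\overline m_k]$. This factor equals $\varphi_k(y\cdot v_{k+1})$ when $|y|\le r_k/2$.

The sequence $\overline m_k$ decays faster than any exponential. Hence $\Sigma^\infty\in C_b^\infty$, and $\Sigma$ is bounded, continuous, and smooth away from the point $(t,y)=(0,0)$. Each $\Sigma^k_\Lambda$ depends on the membership in $\Lambda$ of only finitely many nodes.

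The next lemma is proved in the Appendix.

**Lemma 5.2.** *There is a frame, independent of $\Lambda$ and with $\psi$ strictly increasing, for which (3.1) defines a continuous map $\Lambda\mapsto\mathsf d_\Lambda\in\mathcal D_2$.*

Since $\psi$ is strictly increasing, $u$ extends continuously to $t=0$, and $u(0,x)=0$ exactly when $x=0$. By Lemma 3.1, the solutions of $\mathsf d_\Lambda$ from $(t,x)$ correspond bijectively to the $\mathbb F$-adapted solutions of

$$
dY_s=\Sigma(s,Y_s)\,dB_s,\qquad Y_t=u(t,x).\tag{5.3}
$$

The latter stay in $Q$, because $\Sigma$ vanishes for $|y|\ge1$.

### 5.2. The solutions

We first show that decoding errors occur only finitely often.

**Lemma 5.3.** *Let $Y$ be a continuous $\mathbb F$-martingale with $Y_0=0$ and $dY_t=h_k(t)H_tv_k\,dB_t$ on $I_k$, where $0\le H_t\le\overline m_k$. Put*

$$
C_k=\Big\{\sup_{t\le t_k}|Y_t|\le r_k/2\Big\},\qquad \zeta_k=Y_{t_k}\cdot v_k .
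$$

*Suppose that on $C_k$ the process $H$ is equal throughout $I_k$ to an $\mathcal F_{t_{k+1}}$-measurable variable $A_k\in[\underline m_k,\overline m_k]$. Then almost surely, for all large $k$, the event $C_k$ occurs, $\zeta_k\notin V_k$, and*

$$
A_k=m_k(q)\ \Longrightarrow\ D_k(\zeta_k)=(q,\varepsilon_k).
$$

*Proof.* We have $\mathbb E|Y_{t_k}|^2\le2\overline m_k^2$, so Doob's inequality gives $\mathbb P(C_k^c)\le8\cdot4^{-k}$. By locality of the stochastic integral,

$$
\zeta_k=\zeta_{k+2}+A_kG_k\quad\text{on }C_k .
$$

Given $\mathcal F_{t_{k+1}}$, the right side has a density bounded by $1/\underline m_k$. Hence $\mathbb P(C_k\cap\{\zeta_k\in V_k\})\le2^{-k}$. Also $\mathbb P(|G_k|\notin[2^{-k},2^k])\le2^{1-k}$. By Borel–Cantelli, only finitely many of these exceptional events occur.

On $C_{k+2}$ we have $|\zeta_{k+2}|\le2^{k+1}\overline m_{k+2}\le2^{-k-1}\underline m_k$. So for large $k$, if $A_k=m_k(q)$, then $\zeta_k$ lies in $N_k(q)$ and has the sign of $G_k$. ∎

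*Proof of Theorem 5.1.* We work with (5.3).

*Step 1: initial points other than $(0,0)$.* The coefficient $\Sigma$ is bounded, and locally Lipschitz in $y$ away from $(0,0)$. The graph of a continuous path starting elsewhere stays at positive distance from $(0,0)$. Existence, pathwise uniqueness and continuous dependence follow by localization. This proves (i).

*Step 2: a solution from $(0,0)$ determines a sequence $\alpha$.* Let $Y$ be such a solution. On $I_k$, the coordinate $Y\cdot v_{k+1}$ is constant and equal to $\zeta_{k+1}$. So Lemma 5.3 applies with $A_k=\varphi_k(\zeta_{k+1})$. Define

$$
S_k=(w_k,c_k)=F_k\big(D_{k+1}(\zeta_{k+1})\big),
$$

which is $\mathcal F_{t_{k+1}}$-measurable. Almost surely, for all large $k$, we have $A_k=m_k(S_k)$ and $D_k(\zeta_k)=(S_k,\varepsilon_k)$. Thus (5.1) holds for all large $k$.

In particular, $w_k=\alpha|k$ for all large $k$, for some random $\alpha\in\{0,1\}^{\mathbb N}$. This sequence is $\mathcal F_{0+}$-measurable. By Blumenthal's law it is deterministic.

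*Step 3: $\alpha$ is a branch.* Suppose not. Then $c_k=c_{k+1}\varepsilon_{k+1}$ for all large $k$. So the products $P_k=c_k\varepsilon_1\cdots\varepsilon_k$ are eventually constant, and converge to a variable $P_\infty\in\{\pm1\}$.

Let $\mathcal G_j=\sigma(B_t-B_{t_j}:t_j\le t\le1)$. For $k\ge j$, the product $P_k$ is $\varepsilon_j$ times an $\mathcal F_{t_{j+1}}\vee\mathcal G_j$-measurable variable. The sign $\varepsilon_j$ is centred and independent of this $\sigma$-field. Therefore $\mathbb E[P_\infty\mid\mathcal G_j]=0$ for every $j$. Since $\mathcal G_j$ increases to $\mathcal F_1$ up to null sets, $P_\infty=0$. This is a contradiction.

*Step 4: at most one solution per branch.* For $\alpha\in[\Lambda]$ let $l(k)=\min\{l>k:\alpha|l\in R\}$, and put

$$
S_k^\alpha=\Big(\alpha|k,\ \prod_{k<i<l(k)}\varepsilon_i\Big),\qquad \widehat Y^\alpha=\sum_k m_k(S_k^\alpha)\,M^kv_k .
$$

The variable $S^\alpha_k$ is $\mathcal F_{t_{k+1}}$-measurable, and the sequence $(S^\alpha_k)$ satisfies (5.1).

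If a solution $Y$ determines $\alpha$, then (5.1) forces $S_k=S_k^\alpha$ for all large $k$. Hence $Y=\widehat Y^\alpha$ on a random initial interval of positive length. Two such solutions agree at $t_k$ for all large $k$. By pathwise uniqueness on $[t_k,1]$, they agree everywhere.

*Step 5: every branch occurs.* Apply Lemma 5.3 to $\widehat Y^\alpha$, with $A_k=m_k(S_k^\alpha)$. Almost surely, for large $k$, the event $C_k$ occurs and

$$
\varphi_k(\zeta_{k+1})=m_k\big(F_k(S^\alpha_{k+1},\varepsilon_{k+1})\big)=m_k(S_k^\alpha).
$$

So the integrand $\widehat Z$ of $\widehat Y^\alpha$ equals $\Sigma(t,\widehat Y^\alpha_t)$ for small $t$. The stopping time

$$
\theta=\inf\Big\{t:\int_0^t\big|\widehat Z_s-\Sigma(s,\widehat Y^\alpha_s)\big|^2ds>0\Big\}\wedge1
$$

is therefore positive almost surely.

Let $Y^{(k)}$ equal $\widehat Y^\alpha$ on $[0,t_k]$ and solve the SDE on $[t_k,1]$. By pathwise uniqueness up to $\theta$, we have $Y^{(j)}=Y^{(k)}$ on $\{\theta\ge t_k\}$ for all $j\ge k$. So $Y=\lim_kY^{(k)}$ is an adapted solution from $(0,0)$. It equals $\widehat Y^\alpha$ near time $0$, and hence determines $\alpha$. This proves (ii).

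*Step 6: continuity at the origin.* Suppose $\alpha=111\cdots$ is a branch. Then $S_k^\alpha=q_k^*$, so $\widehat Y^\alpha=\sum_k\overline m_kM^kv_k$. Moreover, $\varphi_k=\overline m_k$ on $N_{k+1}(q^*_{k+1})$.

Let $|y|\le\frac14$. The variable $(y+\widehat Y^\alpha_{t_{k+1}})\cdot v_{k+1}$ is Gaussian with variance at least $\overline m_{k+1}^2$. It therefore misses $N_{k+1}(q^*_{k+1})$ with probability at most $2^{-k}$. Also $\mathbb P(\sup_{t\le t_N}|\widehat Y^\alpha_t|>\frac14)\le32\overline m_N^2$. By (5.2), the process $y+\widehat Y^\alpha$ satisfies the SDE up to time $t_N$, outside an $\mathcal F_{t_N}$-event of probability at most

$$
\eta_N=2^{1-N}+32\overline m_N^2 .
$$

Let $Y^y$ be the solution from $(0,y)$ for $y\ne0$, and let $Y^0$ be the solution attached to $\alpha$. Outside the exceptional event, $Y^y_{t_N}=y+\widehat Y^\alpha_{t_N}$. This follows from Step 1 if $y\ne0$ and from Step 5 if $y=0$. Since $\Sigma$ is Lipschitz on $[t_N,1]\times\mathbb R^2$ and $|Y^y|\le1$,

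$$
\mathbb E|Y^y_1-Y^0_1|^2\le C(N)\,|y|^2+8\eta_N .
$$

Letting $y\to0$ and then $N\to\infty$ proves (iii). ∎

**Remark 5.4.** The coefficient (5.2) depends continuously on $\Lambda$ in the supremum norm. So strong existence is also a non-Borel property of ordinary planar SDEs with bounded continuous coefficients.

### 5.3. A third coordinate as a parameter

Let $\mathcal C\subset[0,\frac12]$ be the middle-thirds Cantor set scaled by $\frac12$. We identify it with $\{0,1\}^{\mathbb N}$.

**Corollary 5.5.** *Let $(\gamma,z)\mapsto\Lambda(\gamma,z)$ be a continuous map from $\{0,1\}^{\mathbb N}\times\mathcal C$ to $\mathrm{Tr}$. There are a continuous map $\gamma\mapsto\mathsf d_\gamma\in\mathcal D_3$ and a continuous strictly increasing function $\psi$ such that $\mathsf d_\gamma$ is unsolvable from $(t,x)$ exactly when*

$$
t=0,\qquad x=(0,0,\psi(z))\ \text{ with }\ z\in\mathcal C,\qquad [\Lambda(\gamma,z)]=\emptyset .
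$$

*Proof.* By uniform continuity, there are integers $n_k\uparrow\infty$ such that $\Sigma^k_{\Lambda(\gamma,z)}$ depends only on $\gamma|n_k$ and on the $n_k$-th generation interval $P$ of $\mathcal C$ containing $z$. Denote it by $\Sigma^k_{\gamma,P}$.

For each $k$, choose smooth functions $\theta_{k,P}:\mathbb R\to[0,1]$, equal to $1$ on $P$, with disjoint supports that shrink to $\mathcal C$ as $k\to\infty$. For $(y,z)\in\mathbb R^2\times\mathbb R$ put

$$
\Sigma_\gamma(t,y,z)=\chi(z,0)\Big(\Sigma^\infty(t,y)+\sum_k\sum_P\theta_{k,P}(z)\,\Sigma^k_{\gamma,P}(t,y),\ 0\Big)\in\mathbb R^3 .
$$

The $k$-th term takes finitely many forms. It is supported where $t\in I_k$ and $|y|\le r_k$, and its third component is zero. So the proof of Lemma 5.2 applies unchanged and defines $\mathsf d_\gamma$.

In (5.3) the third coordinate is a constant $z$. If $z\notin\mathcal C$, the sum over $k$ is finite and the SDE is Lipschitz. If $z\in\mathcal C$, it is the SDE of Theorem 5.1 for the tree $\Lambda(\gamma,z)$. ∎

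## 6. Synthetic analysis

### 6.1. The main result

**Theorem 6.1.** *Let $T>0$.*

(i) *For $n\ge1$, the set $\mathcal S_n$ is complete analytic and $\mathcal W_n$ is complete coanalytic.*

(ii) *For $n\ge2$, the sets $\mathcal W_n^*$ and $\mathcal H_n$ are complete coanalytic.*

(iii) *For $n\ge3$, the set $\mathcal S_n^*$ is $\mathbf\Pi^1_2$-complete. There is an equation in $\mathcal D_n$ for which the set of $x$ admitting a solution from $(0,x)$ is not Borel.*

*Proof.* The upper bounds are Lemma 2.3. Adding coordinates with zero data changes none of the properties, so it suffices to treat the least $n$ in each case.

By Theorem 4.1,

$$
\mathsf d^1_\Lambda\in\mathcal S_1\iff[\Lambda]\ne\emptyset,\qquad
\mathsf d^0_\Lambda\in\mathcal W_1\iff[\Lambda]=\emptyset .
$$

With (D1), this proves (i).

Let $\Lambda^+$ consist of $\emptyset$, the nodes $(1,\dots,1)$, and the nodes $(2,\nu)$ with $\nu\in\Lambda$. The map $\Lambda\mapsto\Lambda^+$ is continuous. By Theorem 5.1, $\mathsf d_{\Lambda^+}\in\mathcal H_2$ if $\Lambda$ is well-founded, and $\mathsf d_{\Lambda^+}\notin\mathcal W_2^*$ otherwise. This proves (ii).

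By (D1), every $\mathbf\Pi^1_2$ subset of $\{0,1\}^{\mathbb N}$ has the form $\{\gamma:[\Lambda(\gamma,z)]\ne\emptyset\text{ for all }z\in\mathcal C\}$, with $\Lambda(\cdot,\cdot)$ continuous. By Corollary 5.5, this set equals $\{\gamma:\mathsf d_\gamma\in\mathcal S_3^*\}$. For the last assertion, let $\Lambda(z)$ be independent of $\gamma$ and represent a non-Borel analytic subset of $\mathcal C$. ∎

**Corollary 6.2.** (i) *No existential condition, and no countable union of them, equals $\mathcal W_n$. For $n\ge2$, the same holds for $\mathcal W_n^*$ and $\mathcal H_n$.*

(ii) *If an existential condition $\mathcal A\subset\mathcal D_1$ implies well-posedness, there is a countable ordinal $\beta$ such that $\mathcal A$ contains none of the well-posed equations $\mathsf d^0_\Lambda$ with $\Lambda$ well-founded of rank at least $\beta$.*

(iii) *No universal condition equals $\mathcal S_n$. For $n\ge3$, no condition of either kind equals $\mathcal S_n^*$.*

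*Proof.* Parts (i) and (iii) follow from completeness. In (ii), $\{\Lambda:\mathsf d^0_\Lambda\in\mathcal A\}$ is an analytic set of well-founded trees, so (D4) applies. ∎

Well-founded trees exist of every countable rank. So every such sufficient condition misses uncountably many well-posed equations of the form (1.2).

A criterion for the general equation (1.1) would restrict to one for $\mathcal D_n$. Allowing more general or random coefficients therefore does not remove the obstruction. By Theorem 4.1, the scalar impossibility statements also hold for every notion of solution between the adapted and the generalized one. In Section 5, by contrast, adaptedness to the Brownian filtration is essential.

### 6.2. Comparison to the existing methods

On $\mathcal D_n$, the hypotheses of the known methods are existential conditions.

| Method | Auxiliary object |
|---|---|
| Contraction [2, 18] | Constants satisfying a smallness inequality |
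| Continuation [12, 19, 22] | Monotonicity constants, or a bridge |
| Four Step Scheme [15, 8] | A classical solution of the decoupling PDE with bounded derivatives |
| Unified approach [16] | Bounded solutions of the dominating ODEs |
| Regular decoupling fields [16, 10] | A continuous $u$, Lipschitz in $x$, with $u(t,x)=\mathbb E\,g(X^{t,x}_T)$ |

In the last row, $X^{t,x}$ solves the forward equation with $Y=u(\cdot,X)$. In every row, the required relations can be tested on a countable dense set. So Corollary 6.2 applies to these methods, to their union, and to any refinement of the same form.

Theorem 5.1 also shows how much rests on the regularity requirement in [16]. All the equations $\mathsf d_\Lambda$ share one continuous function $u$, which is a regular decoupling field on every $[\varepsilon,T]$. Yet from $(0,0)$ they can have any finite number of solutions, including none, or countably many, or a continuum.

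We do not know whether $\mathcal W_1^*$ is Borel.

## 7. Properties of the solution map

One might hope to compute the solution of an equation that is known to be well-posed, even without a criterion. This also fails.

**Theorem 7.1.** *Let $n\ge2$. There is no Borel map $\Theta:\mathcal D_n\to L^2(\mathcal F_T;\mathbb R^n)$ such that, for every $\mathsf d\in\mathcal W_n^*$, the variable $\Theta(\mathsf d)$ is the terminal value $Y_T$ of the solution from $(0,0)$. In particular, no sequence of Borel maps converges in $L^2$ to this value for every $\mathsf d\in\mathcal W_n^*$.*

*Proof.* We may take $n=2$. Suppose $\Theta$ exists. Let $\mathcal B$ be the set of trees $\Lambda$ for which $\Theta(\mathsf d_\Lambda)$ is the terminal value of a solution of $\mathsf d_\Lambda$ from $(0,0)$. By Lemma 2.3, $\mathcal B$ is Borel. By Theorem 5.1, it contains every tree with exactly one branch and no well-founded tree.

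These two sets of trees are known to be Borel inseparable, and we recall the argument. By (D1), every Borel subset of $\{0,1\}^{\mathbb N}$ is a continuous preimage of $\mathcal B$. All Borel sets then lie in one level of the Borel hierarchy, contrary to (D3).

Finally, a sequence of Borel maps converges on a Borel set. Its limit, extended by $0$, is a Borel map. ∎

A numerical scheme depends in a Borel way on the coefficients, so the theorem applies to it regardless of cost. It applies equally to iterated limits, such as refining a grid and then removing a regularization.

**Remark 7.2.** Our results concern existence, uniqueness and continuity in the initial position. They do not rule out criteria for stronger, quantitative notions. For example, let $J$ be the terminal mismatch (A.1), the kind of functional minimized in [7, 11]. Call $\mathsf d$ *stable* if the open sets $\{\xi:J(\mathsf d,0,0,\xi)<1/j\}$ are nonempty and their diameters tend to $0$.

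Stability can be tested on a fixed dense sequence in $L^2$, so it is a Borel property. It implies well-posedness, and the first member of the sequence with $J<1/j$ converges to the solution as $j\to\infty$. By Theorem 6.1, stability is strictly stronger than well-posedness, already for (1.2).

## Appendix

**Proof of Lemma 2.3.** For $\xi\in L^2(\mathcal F_T;\mathbb R^n)$, put $Y^\xi_s=\mathbb E[\xi\mid\mathcal F_s]$ and

$$
J(\mathsf d,t,x,\xi)=\mathbb E\Big|\xi-g\Big(x+\int_t^Tb(s,Y^\xi_s)\,ds+\int_t^T\sigma(s,Y^\xi_s)\,dB_s\Big)\Big|^2 .\tag{A.1}
$$

The solutions from $(t,x)$ correspond bijectively to the zeros of $J(\mathsf d,t,x,\cdot)$. Consider the closed set of data whose supremum norms and Lipschitz constants are at most $M$. There $J$ is jointly continuous, by Doob's inequality, the Itô isometry and dominated convergence. Taking the union over $M\in\mathbb N$ shows that $J$ is Borel.

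Thus $\mathcal S_n$ is analytic and $\mathcal S_n^*$ is $\mathbf\Pi^1_2$. By (D2), unique solvability is a coanalytic property of $(\mathsf d,t,x)$. Coanalytic sets are closed under universal quantification, so $\mathcal W_n$ and $\mathcal W_n^*$ are coanalytic.

Membership in $\mathcal H_n$ adds a universal condition. For all $t$, all $x_j\to x$, and all zeros $\xi_j$ of $J(\mathsf d,t,x_j,\cdot)$ and $\xi$ of $J(\mathsf d,t,x,\cdot)$, we require $\xi_j\to\xi$. ∎

**Proof of Lemma 5.2.** We use an elementary fact. Given $s_k\downarrow0$ and $\epsilon_k>0$, there is a smooth even function $\vartheta\ge0$, vanishing only at $0$, such that

$$
\|\vartheta\|_{C^{k+1}[-s_k,s_k]}\le\epsilon_k\quad\text{for all }k .
$$

To see this, take even nonnegative functions $\vartheta_j\in C_c^\infty(\mathbb R\setminus\{0\})$ whose positivity sets cover $\mathbb R\setminus\{0\}$. The support of each $\vartheta_j$ meets only finitely many of the intervals $[-s_k,s_k]$. So we can scale $\vartheta_j$ to have $C^j$ norm at most $2^{-j}$ and to satisfy each constraint with bound $2^{-j}\epsilon_k$. Then take $\vartheta=\sum_j\vartheta_j$.

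For any frame, let $(b^\infty,\sigma^\infty)$ be given by (3.1) with $\Sigma^\infty$ in place of $\Sigma$. These functions are in $C_b^\infty$ and do not depend on $\Lambda$. The difference $(b-b^\infty,\sigma-\sigma^\infty)$ is the sum over $k$ of the terms with components

$$
\tfrac12\psi''(y_i)\big(2\Sigma^\infty_i\Sigma^k_{\Lambda,i}+(\Sigma^k_{\Lambda,i})^2\big),\qquad
\big(a(t)+\psi'(y_i)\big)\Sigma^k_{\Lambda,i}.
$$

The $k$-th term is supported in $I_k\times\{|y|\le r_k\}$, and $\Sigma^k_\Lambda$ takes finitely many forms. Hence its $C^k$ norm is at most

$$
L_k\Big(\|a\|_{C^k[0,t_k]}+\|\psi'\|_{C^{k+1}[-r_k,r_k]}\Big),
$$

with $L_k$ independent of $\Lambda$ and of the frame.

By the fact above, we can choose $a$, and $\psi'$ on $[-1,1]$, positive away from $0$, so that this bound is at most $2^{-k}$. Extend $\psi$ to a smooth, odd, strictly increasing function equal to $1/(2-y)$ near $2$. The series then converges in every $C^j$ norm, uniformly in $\Lambda$. Each term is locally constant in $\Lambda$, so the sum is continuous in $\Lambda$. ∎
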